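# Shulman's characterization of Reedy categories by cancelling tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman proved that Reedy categories are exactly the almost-Reedy categories whose basic degree-raising morphisms, and whose basic degree-lowering morphisms, are closed under composition. He proved the same for generalized Reedy and c-Reedy categories. We derive both directions of all three statements from one short calculation with tensor products of functors. The calculation does not use the projectivity axiom on which the original general proof relies. It also applies to enriched categories, where it gives a converse to Shulman's decomposition of hom-objects.

## 1. The theorem

Throughout, $C$ is a small category in which each object $x$ has an ordinal *degree* $|x|$. Connected categories are nonempty. A subcategory is *wide* if it contains every object.

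We use the terminology of [S]. A morphism $f:x\to y$ is *level* if $|x|=|y|$. A *factorization* of $f$ is a pair $(h,g)$ with $f=hg$, and its degree is that of the intermediate object. The factorizations of $f$ form a category whose arrows are the *connecting morphisms*
$$k:(hk,g)\longrightarrow(h,kg).$$
A factorization is *fundamental* if its degree is less than $\min(|x|,|y|)$. A morphism is *basic* if it has no fundamental factorization.

Let $B^+$ be the class of basic morphisms $x\to y$ with $|x|\le|y|$, and $B^-$ the class of those with $|x|\ge|y|$. Put $B^0=B^+\cap B^-$. A subscript ${=}\delta$ denotes restriction to objects of degree $\delta$.

**Reedy structures.** Call $(C^+,C^-)$ a *triangular pair* if $C^+$ and $C^-$ are wide subcategories such that:

- no morphism of $C^+$ lowers degree, and no morphism of $C^-$ raises degree;
- $C^+$ and $C^-$ have the same level morphisms.

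These level morphisms form the category $C^0=C^+\cap C^-$. A *Reedy factorization* is a factorization $(h,g)$ with $h\in C^+$ and $g\in C^-$. A *c-Reedy structure* [S, Definition 8.25] is a triangular pair satisfying two axioms.

- **(F)** The Reedy factorizations of each morphism, with connecting morphisms in $C^0$, form a connected category.
- **(P)** For $\delta<|x|$, the functor $C^-(x,-):C^0_{=\delta}\to\mathbf{Set}$ is a coproduct of retracts of representables.

If $C^0$ consists of the identities, then (F) is unique factorization and (P) is automatic. This is Kan's notion of *Reedy* category. If $C^0$ consists of all the isomorphisms, then (F) is unique factorization up to isomorphism and (P) says that $\mathrm{Aut}(y)$ acts freely on $C^-(x,y)$. This is the notion of generalized Reedy, or *g-Reedy*, category of Berger and Moerdijk [BM].

**Almost-Reedy categories.** The category $C$ is *almost c-Reedy* if the following hold.

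- **(A1)** $B^0$ is a wide subcategory.
- **(A2)** The fundamental factorizations of each non-basic morphism form a connected category.
- **(A3)** For $\delta<|x|$, the sets $B^-(x,-)$ form a subfunctor of $C(x,-):B^0_{=\delta}\to\mathbf{Set}$, and this subfunctor is a coproduct of retracts of representables.

It is *almost-Reedy* if moreover $B^0$ consists of the identities, and *almost g-Reedy* if $B^0$ consists of all the isomorphisms. These conditions are Shulman's elementary form of his definition by iterated bigluing. Section 3 proves that the two forms agree, so no result of [S] is assumed.

**Theorem 1** (Shulman [S, Theorems 7.16, 8.23, 8.26]). *The category $C$, with its given degrees, has a c-Reedy structure if and only if it is almost c-Reedy and $B^+$ and $B^-$ are closed under composition. The structure is then necessarily $(B^+,B^-)$. The same holds with "Reedy" or "g-Reedy" in place of "c-Reedy".*

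### Previous work

For ordinary Reedy categories, the forward implication rests on results of Riehl and Verity [RV, Lemma 2.9 and Observation 3.18]. The converse is the difficult part, and the only proof of it that I know is Shulman's [S, 7.12–7.14 and 8.15–8.20]. In the general case that proof:

1. constructs factorizations by an iterated descent;
2. derives a cone lemma from the projectivity condition (A3);
3. lowers the degrees in a zigzag by a double induction, with a case analysis on the directions of its arrows;
4. inducts along the resulting zigzag.

Shulman writes that he has "no intuitive argument" for the converse, and he verified it in Coq. For enriched categories he proves only the forward implication, by a separate argument with absolute coequalizers [S, Theorems 9.12 and 10.9].

Later work revisits bigluing [CM], treats Reedy $\infty$-categories [HRS], and applies Theorem 1 [G]. A related characterization for finite-dimensional algebras, in terms of quasi-hereditary structures, is due to Conde, Dalezios and Koenig [CDK].

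### What is new

We prove the following sharper statement, in which projectivity does not appear.

**Theorem 2.** *A triangular pair satisfies* (F) *if and only if $C^+=B^+$, $C^-=B^-$, and* (A2) *holds.*

Section 2 contains the whole proof of Theorems 1 and 2. It has one lemma and one induction on degree, and it never manipulates a zigzag. Existence of factorizations, their uniqueness, the identification $C^\pm=B^\pm$, and (A2) all come from the same bijection. Sections 4 and 5 are supplements, on enriched categories and on factorization without the closure hypothesis.

Two ingredients are known. Writing a factorization system as a tensor product is due to Rosebrugh and Wood [RW] and, over a subcategory, to Cheng [Ch]. Formula (3) below is a tensor form of the classical cofinality property of latching categories [H, Chapter 15]. The new observation is that this calculation needs (F) *only in lower degrees*. It therefore serves as the inductive step of the converse as well.

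## 2. The proof

For functors $U:A^{\mathrm{op}}\to\mathbf{Set}$ and $W:A\to\mathbf{Set}$, recall that
$$U\otimes_A W=\Big(\coprod_{a\in A}U(a)\times W(a)\Big)\Big/\big((uk,w)\sim(u,kw)\big).$$
Functors are tacitly restricted to the category over which they are tensored. A category appearing as a tensor factor stands for its hom-functor. Factors are written in the order of composition, so left actions are by postcomposition. We use only associativity of $\otimes$ and the unit laws
$$U\otimes_A A\cong U,\qquad A\otimes_A W\cong W.$$

Fix a triangular pair. Given objects $x,y$, put $\delta=\min(|x|,|y|)$. Let $A,A^+,A^-,A^0$ be the full subcategories of $C,C^+,C^-,C^0$ on the objects of degree less than $\delta$.

### Step 1. Each side of Theorem 2 says that certain maps are bijective

Composition gives a map
$$\mu_{x,y}:\ C^+(-,y)\otimes_{C^0}C^-(x,-)\longrightarrow C(x,y).$$
Its fibre over $f$ is the set of components of the category in (F). Hence **(F) holds if and only if every $\mu_{x,y}$ is bijective.**

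Next put
$$\partial(x,y)=C(-,y)\otimes_A C(x,-),\qquad
E(x,y)=\begin{cases}C^+(x,y)&\text{if }|x|\le|y|,\\ C^-(x,y)&\text{if }|x|\ge|y|.\end{cases}$$
The two cases agree when $|x|=|y|$. Inclusion and composition give a map
$$\nu_{x,y}:\ E(x,y)\sqcup\partial(x,y)\longrightarrow C(x,y).$$
The fibre of $\partial(x,y)\to C(x,y)$ over $f$ is the set of components of the category of fundamental factorizations of $f$. It is empty exactly when $f$ is basic. Hence **$C^\pm=B^\pm$ and (A2) hold if and only if every $\nu_{x,y}$ is bijective.**

### Step 2. Comparing the two maps

Since $C^0$ has only level morphisms, the domain of $\mu_{x,y}$ is a coproduct indexed by the degree of the intermediate object. The summands of degree greater than $\delta$ are empty.

The summand of degree $\delta$ is $E(x,y)$. Indeed, if $|x|=\delta$, then $C^-(x,-)=C^0(x,-)$ on objects of degree $\delta$, and the unit law identifies the summand with $C^+(x,y)$. The case $|y|=\delta$ is dual.

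The remaining summands form the domain of the map
$$j_{x,y}:\ C^+(-,y)\otimes_{A^0}C^-(x,-)\longrightarrow\partial(x,y),\qquad h\otimes g\mapsto h\otimes g.$$
Therefore
$$\mu_{x,y}=\nu_{x,y}\circ(\mathrm{id}\sqcup j_{x,y}).\tag{1}$$

### Step 3. Cancellation

**Lemma.** *If $\mu_{a,b}$ is bijective whenever $\min(|a|,|b|)<\delta$, then $j_{x,y}$ is bijective.*

*Proof.* Write
$$U=C(-,y),\quad U^+=C^+(-,y),\quad W=C(x,-),\quad W^-=C^-(x,-),$$
all restricted to the objects of $A$. If a morphism has its source or target in $A$, then all its Reedy factorizations pass through $A$. So, by hypothesis, composition gives bijections
$$U^+\otimes_{A^0}A^-\cong U,\qquad A^+\otimes_{A^0}A^-\cong A,\qquad A^+\otimes_{A^0}W^-\cong W.\tag{2}$$
The second and third commute with the left action of $A^+$.

The unit law, the second bijection, and composition give maps
$$U^+\otimes_{A^0}A^-\ \cong\ U^+\otimes_{A^+}A^+\otimes_{A^0}A^-\ \cong\ U^+\otimes_{A^+}A\ \longrightarrow\ U.$$
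Their composite is the first bijection in (2). So composition is a bijection
$$U^+\otimes_{A^+}A\cong U,\tag{3}$$
and it commutes with the right action of $A$. Now
$$\begin{aligned}
U^+\otimes_{A^0}W^-&\cong U^+\otimes_{A^+}A^+\otimes_{A^0}W^-&&\text{by the unit law}\\
&\cong U^+\otimes_{A^+}W&&\text{by (2)}\\
&\cong U^+\otimes_{A^+}A\otimes_A W&&\text{by the unit law}\\
&\cong U\otimes_A W&&\text{by (3).}
\end{aligned}$$
These maps alternately insert an identity and compose it away. Their composite sends $h\otimes g$ to $h\otimes g$, so it is $j_{x,y}$. ∎

### Step 4. Conclusion

*Proof of Theorem 2.* If every $\mu$ is bijective, then so is every $j$ by the Lemma, and so is every $\nu$ by (1).

Conversely, suppose every $\nu$ is bijective, and induct on $\min(|x|,|y|)$. The inductive hypothesis and the Lemma make $j_{x,y}$ bijective. Then $\mu_{x,y}$ is bijective by (1). ∎

*Proof of Theorem 1.* Given a c-Reedy structure, Theorem 2 gives (A2) and $C^\pm=B^\pm$. Thus $B^+$, $B^-$ and $B^0=C^0$ are wide subcategories, and (P) gives (A3).

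Conversely, (A1) and closure under composition make $(B^+,B^-)$ a triangular pair. It satisfies (F) by (A2) and Theorem 2, and it satisfies (P) by (A3).

The Reedy and g-Reedy cases follow by imposing the same condition on $C^0=B^0$ on both sides. ∎

This also explains why the converse holds. Once the Reedy axiom is known in lower degrees, $\mu_{x,y}$ and $\nu_{x,y}$ are the same map.

## 3. Agreement with the definition by bigluing

This section is the routine translation of [S, Definitions 6.9, 7.9 and 8.8] into (A1)–(A3). It is not new, and is included to keep the paper self-contained.

Shulman calls $C$ *bistratified* if, for each $\delta$, the full subcategory on degrees at most $\delta$ is the collage of bigluing data between the lower-degree part and some category $D_\delta$, called the stratum. The bigluing data record the morphisms between the two parts and their composites through $D_\delta$, so they are determined by $C$ and $D_\delta$. By the formula defining the collage, what is required is that $D_\delta$ be a subcategory on the objects of degree $\delta$ such that inclusion and composition give bijections
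$$D_\delta(x,y)\sqcup\partial(x,y)\ \cong\ C(x,y)\qquad(|x|=|y|=\delta).\tag{4}$$
By the description of the fibres in Step 1, this says that $D_\delta=B^0_{=\delta}$ and that (A2) holds for level morphisms of degree $\delta$. So $C$ is bistratified exactly when (A1) holds and (A2) holds for level morphisms.

A bistratified category is almost c-Reedy in the original sense if the restrictions of $C(-,x)$ and $C(x,-)$ to degrees below $|x|$ satisfy the following conditions on their latching maps. For each $\delta<|x|$:

- **(a)** the map $\partial(y,x)\to C(y,x)$ is injective whenever $|y|=\delta$;
- **(b)** the map $\partial(x,-)\to C(x,-)$ in $\mathbf{Set}^{D_\delta}$ has the left lifting property against objectwise surjections.

Condition (a) is (A2) for morphisms that strictly raise degree. Condition (b) is (A2) for morphisms that strictly lower degree, together with (A3), because of the following standard fact.

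*A map $i:X\to Y$ in $\mathbf{Set}^D$ has this lifting property if and only if it is a coproduct inclusion $X\to X\sqcup P$, with $P$ a coproduct of retracts of representables.*

Such inclusions have the lifting property by the Yoneda lemma. Conversely, choose a surjection $q:Q\to Y$ from a coproduct of representables. Lifting gives a section $s$ of $(i,q):X\sqcup Q\to Y$ such that $si$ is the inclusion of $X$. Hence $i$ is injective and $Y=i(X)\sqcup P$, where $P=s^{-1}(Q)$. The map $s$ sends each connected component of $P$ into one representable summand of $Q$. Since representables are connected, $q$ sends that summand back into the same component. So each component is a retract of a representable.

Finally, the original definitions of almost-Reedy and almost g-Reedy ask that the strata be discrete or be groupoids, respectively. These agree with Section 1, because (A1) puts every isomorphism $f$ in $B^0$. If $f$ were not level, the identity of its end of larger degree would have a fundamental factorization. A fundamental factorization of a level $f$ would give one of $f^{-1}f$.

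## 4. Enriched categories

Let $V$ be a cocomplete closed symmetric monoidal category, and let $C$ be a small $V$-category with degrees. A *triangular structure* is a commutative square of identity-on-objects $V$-functors $C^0\to C^\pm\to C$ such that:

- $C^+(x,y)$ and $C^-(y,x)$ are initial when $|x|>|y|$;
- $C^0(x,y)$ is initial when $|x|\ne|y|$;
- both maps $C^0(x,y)\to C^\pm(x,y)$ are invertible when $|x|=|y|$.

Define $\mu$ and $\nu$ as before, using enriched coends [K].

**Theorem 3.** *For a triangular structure, all the maps $\mu_{x,y}$ are invertible if and only if all the maps $\nu_{x,y}$ are invertible.*

*Proof.* The monoidal product of $V$ preserves colimits in each variable, including the initial object. So the splitting by degree in Step 2 and the isomorphisms (2) remain valid. Tensor products of $V$-functors are associative and satisfy the unit laws. Every map in Step 3 is induced by identities, composition and the given $V$-functors, and the two composites computed there are identified by the unit axioms. Thus (1) and the Lemma hold, and the induction of Step 4 applies. ∎

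Now let $V$ be a monoidal model category. A c-Reedy $V$-category in Shulman's sense is a triangular structure in which every $\mu$ is invertible, the hom-objects of $C^+$ are cofibrant, and $C^-(x,-)$ is projectively cofibrant on $C^0_{=\delta}$ for $\delta<|x|$.

By Theorem 3, every $\nu$ is then invertible. This gives (4) with $D_\delta=C^0_{=\delta}$. Since $\nu$ is natural with respect to $C^0$, it also exhibits the maps in (a) and (b) as coproduct inclusions with complements $C^+(y,x)$ and $C^-(x,-)$. They are therefore a cofibration and a projective cofibration, respectively. These are the conditions defining an almost c-Reedy $V$-category. We recover [S, Theorem 10.9] and, for discrete $C^0$, [S, Theorem 9.12].

The other direction of Theorem 3 has no counterpart in [S]. It says that if complements of the maps $\partial(x,y)\to C(x,y)$ form a triangular structure, then the enriched factorization axiom follows.

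## 5. Factorization without closure under composition

On the way to Theorem 1, Shulman shows that factorizations are unique even when $B^+$ and $B^-$ are not subcategories [S, Theorems 7.14 and 8.20]. Our proof does not need this. We give a short proof so that this by-product is not lost, again without projectivity. It combines the local move in [S, Lemma 7.13] with a normal-form argument in the style of Newman [N].

In this section, a Reedy factorization is a pair $(h,g)$ with $h\in B^+$ and $g\in B^-$. Two are *equivalent* if they are joined by a zigzag of Reedy factorizations with connecting morphisms in $B^0$.

**Proposition 4.** *Assume* (A1), (A2), *$B^0B^-\subseteq B^-$ and $B^+B^0\subseteq B^+$. Then every morphism $f:x\to y$ has a Reedy factorization, unique up to equivalence. In particular, it is unique in an almost-Reedy category, and unique up to isomorphism in an almost g-Reedy category.*

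*Proof.* A factorization of least degree is Reedy, which proves existence.

Suppose $f$ is basic, say with $|x|\le|y|$; the other case is dual. Every Reedy factorization $(h,g)$ then has $g\in B^0$, and $g$ connects $(f,\mathrm{id})$ to it.

Suppose $f$ is not basic. By the two inclusions, every Reedy factorization of $f$ is fundamental. We work in the connected category of fundamental factorizations of $f$. A *reduction* of $p=(h,g)$ is a factorization of one of the forms

- $(hb,a)$, where $g=ba$ is a fundamental factorization of $g$;
- $(d,cg)$, where $h=dc$ is a fundamental factorization of $h$.

Reductions have smaller degree than $p$, and $p$ has none exactly when it is Reedy. Any two reductions of $p$ are connected in degrees less than that of $p$. For two of the same form this is (A2) for $g$ or $h$. Otherwise $cb$ connects them.

Define an equivalence class $N(p)$ by recursion on degree. If $p$ is Reedy, let $N(p)$ be its class. Otherwise put $N(p)=N(q)$ for some chosen reduction $q$. It suffices to show that $N$ is constant, that is, that $N(p)=N(p')$ for every connecting morphism
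$$k:\ p=(hk,g)\longrightarrow p'=(h,kg).$$

Induct on the larger degree $\alpha$ of $p$ and $p'$. By the inductive hypothesis and the connectedness just noted, a factorization of degree $\alpha$ has the same value of $N$ as *each* of its reductions.

If $p$ and $p'$ have different degrees, one is a reduction of the other. If both have degree $\alpha$ and one of $g,k,h$ is not basic, then factoring that morphism through a degree less than $\alpha$ gives a common reduction of $p$ and $p'$. In the remaining case $g\in B^-$, $k\in B^0$ and $h\in B^+$, so $p$ and $p'$ are Reedy and equivalent. In every case $N(p)=N(p')$. ∎
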